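\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sp}{\mathcal{S}}
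\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\VCAT}{\mathbf{CAT}_{\mathcal{V}}}
\newcommand{\PrV}{\mathbf{Pr}^{L}_{\mathcal{V}}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\PTh}{\mathbf{PreTh}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prsh}{\operatorname{Pr}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\colim}{\operatorname{colim}}

\title{Higher Theories and Monads:\\ Enrichment, Density and Presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a monad--pretheory adjunction for $\infty$-categories enriched in any presentably monoidal $\infty$-category, and for any functor of arities. It is idempotent whenever the arities are dense in a coreflective subcategory. This generalizes the main theorem of Henry and Meadows. We then show that the remaining hypotheses are sharp. For a full subcategory of arities, the density condition is equivalent to idempotence after adding one sort, and for additive $\infty$-categories it is equivalent to idempotence itself. Presentability of the base can be replaced by cocompleteness and the existence of a small dense subcategory if and only if the weak Vop\v{e}nka principle holds.
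\end{abstract}

\tableofcontents

\section{Introduction}

A monad on an $\infty$-category carries an infinite amount of coherence data, and it is seldom practical to write one down directly. One way around this is the theorem of Henry and Meadows \cite{HM}, an $\infty$-categorical form of a theorem of Bourke and Garner \cite{BG}, which produces monads from much simpler objects.

Let $\cE$ be a presentable $\infty$-category and $\cA\subset\cE$ a small dense full subcategory, whose objects are called arities. A pretheory is an essentially surjective functor $\cA\to\cK$. Its models are defined by the pullback
\[
\begin{tikzcd}
\Mod(\cK)\ar[r]\ar[d]\ar[dr,phantom,"\lrcorner"very near start] & \Prsh(\cK)\ar[d]\\
\cE\ar[r,"N"] & \Prsh(\cA),
\end{tikzcd}
\]
where $N$ is the nerve functor. They are the algebras for a monad $\mu^{\cK}$ on $\cE$. In the other direction, the free algebras on the arities for a monad $M$ form a pretheory $\Th(M)$. The main theorem of Henry and Meadows \cite[Theorem 5.9]{HM} states that $\mu^{(-)}\dashv\Th$ is an idempotent adjunction. Its fixed points are called theories and nervous monads.

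Three assumptions enter this statement: there is no enrichment, the arities are full and dense, and $\cE$ is presentable. The enriched case is explicitly left aside in \cite{HM}. In the present paper we remove the first assumption and find out how far the other two can be relaxed.

\bigskip

Let $\cV$ be a presentably monoidal $\infty$-category, not necessarily symmetric. Let $j:\cA\to\cE$ be any $\cV$-functor from a small $\cV$-category to a presentable one, and let $L$ be the left adjoint of its nerve $N$. We call $j$ \emph{coreflectively dense} if the adjunction $L\dashv N$ is idempotent, that is, if $j$ is dense as a functor to a coreflective subcategory of $\cE$. Our results are the following.

\begin{itemize}
\item For every $j$ there is an adjunction $\mu^{(-)}\dashv\Th$ between $\cV$-enriched pretheories and all $\cV$-monads on $\cE$. If $j$ is coreflectively dense it is idempotent, and the theories are exactly the pretheories whose representable presheaves restrict to nerves. See Theorem~\ref{th:main}.

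\item The density condition has a converse. A fully faithful $j$ is coreflectively dense \emph{if and only if} the adjunction is idempotent after one adds a sort, replacing $\cE$ by $\cE\times\cV$. In the unenriched case with $\cE$ additive, for instance stable, an arbitrary $j$ is coreflectively dense if and only if the adjunction for $j$ itself is idempotent. See Theorems~\ref{th:sort} and~\ref{th:additive}. Example~\ref{ex:semigroup} shows that the extra sort is needed in general.

\item The first result extends to all cocomplete $\cE$ having a small dense subcategory \emph{if and only if} the weak Vop\v{e}nka principle holds. If the principle fails, there is a complete and cocomplete ordinary category, with a dense full subcategory on six objects, for which $\Th$ has no left adjoint at all. See Theorem~\ref{th:wvp}.
\end{itemize}

The first result contains the theorem of Henry and Meadows, as well as that of Bourke and Garner. It also applies to enrichment in spectra, in $\infty$-categories, or in higher categories with the Gray tensor product. To our knowledge the other two results are new even for ordinary categories. In Section~\ref{sec:consequences} we deduce that accessible enriched monads are nervous for suitable arities and admit colimits.

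Our proof of the adjunction differs from the one in \cite{HM}, where a unit and a counit are built from partial adjoints and then compared. We identify pretheories with cocontinuous monads on $\Prsh(\cA)$ and obtain $\Th(M)$ as the best cocontinuous approximation to $NML$. The adjunction is then a chain of universal properties, in which density plays no role.

\bigskip

Several earlier works are close to ours. For ordinary categories, structure and semantics relative to an arbitrary functor go back to Linton \cite{Linton}; see also Avery \cite{Avery}. Monads with arities are treated by Berger, Melli\`es and Weber \cite{BMW}, and in the $\infty$-categorical setting by Kositsyn \cite{Kositsyn}.

Arkor \cite{Arkor} and Arkor and McDermott \cite{AM} study relative monads on ordinary enriched categories, and prove a nerve theorem for dense functors which need not be fully faithful. Our cocontinuous approximation of $NML$ is the analogue of their associated loose-monad. They also give examples in which the nerve theorem holds, or fails, for a particular relative monad without density.

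Lucyshyn-Wright and Parker \cite{LP} extend \cite{BG} beyond presentable categories by taking the existence of free models as an axiom, called (strong) amenability, which they verify in many cases. They allow large subcategories of arities and non-presentable bases of enrichment, which we do not consider. Our Theorem~\ref{th:wvp} determines the set-theoretic strength of their axiom for small arities in cocomplete categories. Its positive half rests on a reflection theorem of Casacuberta and Guti\'errez \cite{CG}. Its negative half uses two reflective subcategories with non-reflective intersection. That phenomenon, and the link between reflectivity and the weak Vop\v{e}nka principle, are due to Ad\'amek, Rosick\'y and Trnkov\'a \cite{AR88,ART,TAR}.

Finally, we rely on Heine's duality between monads and monadic morphisms \cite{HeineMonads}. The description of enriched $\infty$-categories as cocontinuous monads, of which Proposition~\ref{prop:preth} is a relative form, is found in \cite{HinichYoneda,RZ,HeineMonads}.

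\section{Notation and preliminaries}

We fix a Grothendieck universe of small sets and use the language of \cite{HTT,HA}. The $\infty$-category of spaces is $\Sp$, and initial objects are denoted $\varnothing$. A \emph{universal arrow} from an object $X$ to a functor $G$ is an initial object $X\to GY$ of the comma $\infty$-category $X\downarrow G$.

An adjunction $F\dashv G$ with unit $\eta$ and counit $\epsilon$ is \emph{idempotent} if one of $\eta G$, $G\epsilon$, $F\eta$, $\epsilon F$ is invertible. All four are then invertible, and the adjunction restricts to an equivalence between the essential images of $F$ and $G$ \cite[Section 2]{HM}.

Throughout, $\cV$ is a presentable $\infty$-category with a monoidal structure $(\otimes,\one)$ preserving small colimits in each variable. A \emph{$\cV$-category} is a possibly large $\infty$-category enriched in $\cV$, in the sense of \cite{GH} or equivalently \cite{HeineEquiv}. We write $\cC(X,Y)\in\cV$ for its morphism objects and $\Map(X,Y)$ for the mapping spaces of its underlying $\infty$-category. Tensors and cotensors, when they exist, satisfy
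\[
\Map(v\otimes X,Y)\simeq\Map_{\cV}(v,\cC(X,Y))\simeq\Map(X,Y^v).
\]
A $\cV$-category is \emph{cocomplete} if it has tensors and small conical colimits, and \emph{presentable} if moreover its underlying $\infty$-category is presentable. Presentable $\cV$-categories have cotensors, by the adjoint functor theorem. A $\cV$-functor between cocomplete $\cV$-categories is \emph{cocontinuous} if it preserves tensors and small colimits.

The next two propositions collect the standard facts that we need. They can be found in \cite{GH,HeineEquiv,HeineBi}; for the second one see also \cite{HinichYoneda,HinichColimits}.

\begin{proposition}\label{prop:basics}
\leavevmode
\begin{enumerate}
\item The $\cV$-categories form an $(\infty,2)$-category $\VCAT$, with $\infty$-categories of morphisms $\Fun_{\cV}(\cC,\cD)$. It has small limits and cotensors by small $\infty$-categories, and these are preserved by passing to underlying $\infty$-categories. Morphism objects in a limit are the limits of the morphism objects. A $\cV$-natural transformation is invertible if its components are.
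\item Essentially surjective and fully faithful $\cV$-functors form a factorization system.
\item A $\cV$-functor between cotensored $\cV$-categories has a left adjoint in $\VCAT$ if and only if it preserves cotensors and its underlying functor has a left adjoint. The dual statement holds for tensors and right adjoints.
\item The $(\infty,2)$-category $\PrV$ of presentable $\cV$-categories and cocontinuous $\cV$-functors is equivalent to that of left $\cV$-modules in presentable $\infty$-categories. In particular its limits are computed on underlying $\infty$-categories, and its finite products are also coproducts.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:presheaves}
For each small $\cV$-category $\cA$ there are a presentable $\cV$-category $\Prsh(\cA)$ and a fully faithful $\cV$-functor $y=y_{\cA}:\cA\to\Prsh(\cA)$ such that:
\begin{enumerate}
\item The $\cV$-functors $\Prsh(\cA)(ya,-):\Prsh(\cA)\to\cV$ are cocontinuous and jointly conservative.
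\item For $\cD$ cocomplete, the restriction $\Fun_{\cV}(\Prsh(\cA),\cD)\to\Fun_{\cV}(\cA,\cD)$ has a fully faithful left adjoint, whose image consists of the cocontinuous $\cV$-functors.
\item Every cocontinuous $\cV$-functor $\Prsh(\cA)\to\cD$ has a right adjoint in $\VCAT$.
\end{enumerate}
\end{proposition}

Thus a $\cV$-functor $j:\cA\to\cE$ with $\cE$ cocomplete has a cocontinuous extension $L:\Prsh(\cA)\to\cE$. Its right adjoint $N$ is the \emph{nerve} of $j$, and $j$ is \emph{dense} if $N$ is fully faithful. Applying $\Prsh(\cA)(yb,-)$ to the unit $ya\to Nja$ gives the map $\cA(b,a)\to\cE(jb,ja)$. Hence $j$ is fully faithful if and only if these units are invertible.

\section{Monads on enriched $\infty$-categories}

A \emph{monad} on a $\cV$-category $\cC$ will always mean an algebra in the monoidal $\infty$-category $\End(\cC)=\Fun_{\cV}(\cC,\cC)$. We write $\Mnd_{\cC}$ for the $\infty$-category of monads. If $\cC$ is presentable, $\End^L(\cC)$ and $\Mnd^L_{\cC}$ are the full subcategories of cocontinuous endofunctors and monads. The goal of this section is to identify pretheories with cocontinuous monads. We start from the following results of Heine \cite[Corollary 1.2, Theorem 1.6 and Corollary 1.9]{HeineMonads}. The last part was also obtained by Stefanich \cite{Stefanich}.

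\begin{theorem}\label{th:heine}
\leavevmode
\begin{enumerate}
\item Both $\VCAT$ and $\PrV$ have Eilenberg--Moore objects. We write $F^M:\cC\rightleftarrows\cC^M:U^M$ for the Eilenberg--Moore adjunction in $\VCAT$ of a monad $M$.
\item The functor $M\mapsto\cC^M$, from $\Mnd_{\cC}^{op}$ to the full subcategory of $(\VCAT)_{/\cC}$ on the right adjoints, is fully faithful. It has a left adjoint, which sends $U:\cD\to\cC$ with left adjoint $F$ to the monad $UF$. Thus
\[
\Map_{/\cC}(\cD,\cC^M)\simeq\Map_{\Mnd_{\cC}}(M,UF).
\]
The right adjoints of the form $U^M$ are called \emph{monadic}.
\item A $\cV$-functor $U$ is monadic if and only if it has a left adjoint in $\VCAT$, is conservative, and every $U$-split simplicial object has a conical colimit preserved by $U$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rk:mate}
Let $U:\cD\to\cC$ and $U'\colon\cD'\to\cC$ have left adjoints $F$ and $F'$, and let $G:\cD\to\cD'$ be a $\cV$-functor over $\cC$. The \emph{mate} $\beta:F'\to GF$ is the transpose of the unit $\eta:\id\to UF\simeq U'GF$. The morphism of monads $\alpha:U'F'\to UF$ induced by $G$ has underlying transformation $U'\beta$. Indeed, $\alpha$ is compatible with the actions of the two monads on $U$, so that $U\epsilon\circ\alpha U\simeq U'\epsilon'G$, and hence
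\[
\alpha\simeq U\epsilon F\circ UF\eta\circ\alpha\simeq U\epsilon F\circ\alpha UF\circ U'F'\eta\simeq U'\epsilon'GF\circ U'F'\eta= U'\beta .
\]
\end{remark}

\begin{lemma}\label{lem:monadic}
Let $U$ be a cotensor-preserving $\cV$-functor between cotensored $\cV$-categories. If its underlying functor is monadic, then $U$ is monadic. In particular, a conservative and cocontinuous right adjoint between presentable $\cV$-categories is monadic.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:basics}(3), $U$ has a left adjoint in $\VCAT$. In a cotensored $\cV$-category $\cD$, every colimit in the underlying $\infty$-category is conical, because $\Map(v,\cD(-,Y))\simeq\Map(-,Y^v)$ sends it to a limit for all $v$ and $Y$. Both claims now follow from Theorem~\ref{th:heine}(3) and the unenriched monadicity theorem \cite[Theorem 4.7.3.5]{HA}.
\end{proof}

\begin{definition}
Let $\cA$ be a small $\cV$-category. An \emph{$\cA$-pretheory} is an essentially surjective $\cV$-functor $J:\cA\to\cK$ with $\cK$ small. These form a full subcategory $\PTh_{\cA}$ of $(\VCAT)_{\cA/}$. For $a\in\cA$ we abbreviate $y_{\cK}Ja$ to $y_{\cK}a$.
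\end{definition}

\begin{construction}
For a pretheory $J:\cA\to\cK$, let $J_!:\Prsh(\cA)\to\Prsh(\cK)$ be the cocontinuous extension of $y_{\cK}J$, and let $J^*$ be its right adjoint. We have
\[
\Prsh(\cA)(ya,J^*(-))\simeq\Prsh(\cK)(y_{\cK}a,-),
\]
so $J^*$ is conservative and cocontinuous by Proposition~\ref{prop:presheaves}(1). By Lemma~\ref{lem:monadic} it is monadic, and its monad $T_{\cK}=J^*J_!$ is cocontinuous.

The universal property of presheaves makes $\cK\mapsto J_!$ a functor to $(\PrV)_{\Prsh(\cA)/}$. Passing to right adjoints gives a functor $\PTh_{\cA}^{op}\to(\VCAT)_{/\Prsh(\cA)}$, and hence a functor $\cK\mapsto T_{\cK}$.
\end{construction}

\begin{proposition}\label{prop:preth}
The functor $\cK\mapsto T_{\cK}$ is an equivalence $\PTh_{\cA}\simeq\Mnd^L_{\Prsh(\cA)}$.
\end{proposition}

\begin{proof}
Let $\cK$ and $\cK'$ be pretheories. By Theorem~\ref{th:heine}, $\Map(T_{\cK},T_{\cK'})$ is the space of $\cV$-functors $G:\Prsh(\cK')\to\Prsh(\cK)$ over $\Prsh(\cA)$. The two functors to $\Prsh(\cA)$ are conservative and preserve limits, colimits and cotensors, so every such $G$ preserves these too. It therefore has a left adjoint in $\VCAT$, by the adjoint functor theorem and Proposition~\ref{prop:basics}(3).

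Passing to left adjoints, our space becomes that of cocontinuous $\cV$-functors $\Prsh(\cK)\to\Prsh(\cK')$ under $\Prsh(\cA)$. By Proposition~\ref{prop:presheaves}(2), this is the space of $\cV$-functors $\cK\to\Prsh(\cK')$ under $\cA$. As $\cA\to\cK$ is essentially surjective, each of these takes values in the full subcategory $\cK'$. This proves full faithfulness.

Now let $T$ be a cocontinuous monad on $\Prsh(\cA)$. Its Eilenberg--Moore object in $\PrV$ gives an adjunction $F:\Prsh(\cA)\rightleftarrows\cD:U$ with $\cD$ presentable and $UF\simeq T$. Factor $Fy$ as a pretheory $J:\cA\to\cK$ followed by a fully faithful $i:\cK\to\cD$. Let $\bar\imath$ be the cocontinuous extension of $i$ and $R$ its nerve. Then $\bar\imath J_!\simeq F$, so $J^*R\simeq U$, and $R$ induces a morphism of monads $T_{\cK}\to T$. By Remark~\ref{rk:mate}, its component at $ya$ is the image under $J^*$ of the unit $y_{\cK}a\to RiJa$. This unit is invertible because $i$ is fully faithful. As both monads are cocontinuous, $T_{\cK}\to T$ is an equivalence.
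\end{proof}

\begin{lemma}\label{lem:coreflection}
The inclusion $\Mnd^L_{\Prsh(\cA)}\subset\Mnd_{\Prsh(\cA)}$ has a right adjoint $c$, and the counit $c(T)\to T$ is invertible at every representable presheaf.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:presheaves}(2), the inclusion $\End^L(\Prsh(\cA))\subset\End(\Prsh(\cA))$ has a right adjoint. It sends $H$ to the cocontinuous extension of $Hy$, and the counit is invertible at representables. The inclusion is monoidal, so its right adjoint is lax monoidal and the adjunction lifts to algebras \cite[Section 7.3.2]{HA}.
\end{proof}

\section{The Monad-Theory Correspondence for general arities}

In this section $\cE$ is a cocomplete and cotensored $\cV$-category, $\cA$ is a small $\cV$-category, and $j:\cA\to\cE$ is \emph{any} $\cV$-functor. We write $L\dashv N$ for the associated adjunction.

\begin{definition}\label{def:model}
The $\cV$-category of \emph{models} of a pretheory $J:\cA\to\cK$ is the pullback
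\[
\begin{tikzcd}
\Mod_j(\cK)\ar[r,"N_{\cK}"]\ar[d,"U_{\cK}"swap]\ar[dr,phantom,"\lrcorner"very near start] & \Prsh(\cK)\ar[d,"J^*"]\\
\cE\ar[r,"N"swap] & \Prsh(\cA)
\end{tikzcd}
\]
in $\VCAT$. We say that $j$ \emph{has free models} if, for every $\cK$, the underlying functor of $U_{\cK}$ has a left adjoint.
\end{definition}

\begin{proposition}\label{prop:free}
If the underlying functor of $U_{\cK}$ has a left adjoint, then $U_{\cK}$ is a monadic $\cV$-functor. If $\cE$ is presentable, then $j$ has free models and the underlying $\infty$-category of $\Mod_j(\cK)$ is presentable.
\end{proposition}

\begin{proof}
The right adjoints $N$ and $J^*$ preserve cotensors. By the description of morphism objects in a pullback, $\Mod_j(\cK)$ has cotensors and $U_{\cK}$ preserves them. For $\infty$-categories, a pullback of a monadic functor is monadic provided it has a left adjoint \cite[Proposition 3.23]{HM}. So the first claim follows from Lemma~\ref{lem:monadic}. If $\cE$ is presentable, the underlying square is a pullback of right adjoints between presentable $\infty$-categories, and the second claim is \cite[Theorem 5.5.3.18]{HTT}.
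\end{proof}

\begin{construction}\label{cstr:Th}
Let $M$ be a monad on $\cE$. The composite $NU^M:\cE^M\to\Prsh(\cA)$ is a right adjoint, with monad $NML$. By Theorem~\ref{th:heine} this defines a functor $\Mnd_{\cE}\to\Mnd_{\Prsh(\cA)}$, and by Remark~\ref{rk:mate} it sends $\alpha$ to a morphism with underlying transformation $N\alpha L$. Using Proposition~\ref{prop:preth} and Lemma~\ref{lem:coreflection}, we define $\Th:\Mnd_{\cE}\to\PTh_{\cA}$ by
\[
T_{\Th(M)}=c(NML).
\]
Evaluating at $ya$ gives, naturally in $M$,
\begin{equation}\label{eq:rep}
J^*y_{\Th(M)}a\simeq NMja .
\end{equation}
Moreover, we have equivalences natural in $\cK$ and $M$:
\begin{equation}\label{eq:univ}
\begin{aligned}
\Map_{\PTh_{\cA}}(\cK,\Th(M))&\simeq\Map_{\Mnd_{\Prsh(\cA)}}(T_{\cK},NML)\\
&\simeq\Map_{/\Prsh(\cA)}(\cE^M,\Prsh(\cK))\\
&\simeq\Map_{/\cE}(\cE^M,\Mod_j(\cK)).
\end{aligned}
\end{equation}
The first comes from the definition of $\Th$, the second from Theorem~\ref{th:heine}(2) and the monadicity of $J^*$, and the third from the pullback defining models.
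\end{construction}

The next lemma shows in particular that $\Th(M)$ is the expected pretheory.

\begin{lemma}\label{lem:recognition}
Let $g:\cK\to\Th(M)$ correspond under \eqref{eq:univ} to $G:\cE^M\to\Prsh(\cK)$. Then $g$ is an equivalence if and only if the mate $\beta_a:y_{\cK}a\to GF^Mja$ is invertible for all $a\in\cA$. In that case $G$ identifies the full subcategory of $\cE^M$ on the free algebras $F^Mja$ with $\cK$, compatibly with the functors from $\cA$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:preth}, $g$ is an equivalence if and only if $T_{\cK}\to c(NML)$ is. Both monads are cocontinuous, so this can be tested at the representables. There the map agrees with $T_{\cK}\to NML$, whose component at $ya$ is $J^*\beta_a$ by Remark~\ref{rk:mate}. As $J^*$ is conservative, the first claim follows.

For any $Y\in\cE^M$, the composite
\[
\cE^M(F^Mja,Y)\longrightarrow\Prsh(\cK)(GF^Mja,GY)\xrightarrow{\ \beta_a^*\ }\Prsh(\cK)(y_{\cK}a,GY)
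\]
is an equivalence: by the definition of the mate, it is compatible with the adjunction equivalences of both ends with $\Prsh(\cA)(ya,NU^MY)$. So if all $\beta_a$ are invertible, $G$ is fully faithful on the algebras $F^Mja$, and $\beta$ gives an equivalence $y_{\cK}J\simeq GF^Mj$.
\end{proof}

\begin{construction}\label{cstr:mu}
Suppose that $j$ has free models. By Proposition~\ref{prop:free} and Theorem~\ref{th:heine} there is a functor $\mu^{(-)}:\PTh_{\cA}\to\Mnd_{\cE}$ with $\cE^{\mu^{\cK}}\simeq\Mod_j(\cK)$ over $\cE$, naturally in $\cK$. The last term of \eqref{eq:univ} is then $\Map_{\Mnd_{\cE}}(\mu^{\cK},M)$. Hence $\mu^{(-)}$ is left adjoint to $\Th$. We call this the \emph{monad-theory adjunction of $j$}.
\end{construction}

Following \cite{BG,HM}, we call $\cK$ a \emph{theory} if the unit $\cK\to\Th(\mu^{\cK})$ is invertible. We call $M$ \emph{nervous} if the counit $\mu^{\Th(M)}\to M$ is invertible, or equivalently if $\cE^M\to\Mod_j(\Th(M))$ is an equivalence. The adjunction is idempotent exactly when every $\Th(M)$ is a theory. The following test for being a theory only involves underlying $\infty$-categories.

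\begin{lemma}\label{lem:theory}
Suppose that $j$ has free models, and let $\cK$ be a pretheory. For each $a\in\cA$ there is a universal arrow from $y_{\cK}a$ to $N_{\cK}$, and the following are equivalent:
\begin{enumerate}
\item $\cK$ is a theory.
\item These universal arrows are invertible.
\item For each $a\in\cA$ there is a model $Y$ with $N_{\cK}Y\simeq y_{\cK}a$, such that $\Map(Y,Y')\to\Map(N_{\cK}Y,N_{\cK}Y')$ is an equivalence for every model $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be left adjoint to $U_{\cK}$. The mate $\beta_a:y_{\cK}a\to N_{\cK}Fja$ is a universal arrow, because
\[
\Map(Fja,Y')\simeq\Map(ya,NU_{\cK}Y')\simeq\Map(y_{\cK}a,N_{\cK}Y').
\]
The unit $\cK\to\Th(\mu^{\cK})$ corresponds under \eqref{eq:univ} to $N_{\cK}$, so (1) and (2) are equivalent by Lemma~\ref{lem:recognition}. Finally, an invertible arrow $y_{\cK}a\to N_{\cK}Y$ is universal exactly when $Y$ has the property stated in (3).
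\end{proof}

\begin{definition}
The $\cV$-functor $j$ is \emph{coreflectively dense} if the adjunction $L\dashv N$ is idempotent.
\end{definition}

In that case the objects at which the counit $LN\to\id$ is invertible form a coreflective subcategory. It contains the image of $j$, and $N$ is fully faithful on it. Conversely, if $j$ is dense as a functor to a coreflective subcategory, then $LN$ is the coreflection, and the adjunction is idempotent. This explains the name. Note that if $N$ is conservative, then $j$ is coreflectively dense only if it is dense.

\begin{theorem}\label{th:main}
Let $j:\cA\to\cE$ be a $\cV$-functor with $\cA$ small. Suppose that $\cE$ is presentable, or more generally that $j$ has free models.
\begin{enumerate}
\item There is an adjunction $\mu^{(-)}:\PTh_{\cA}\rightleftarrows\Mnd_{\cE}:\Th$, in which $\cE^{\mu^{\cK}}\simeq\Mod_j(\cK)$ and $\Th(M)$ is the full subcategory of $\cE^M$ on the algebras $F^Mja$.
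\item If $j$ is coreflectively dense, a pretheory $J:\cA\to\cK$ is a theory if and only if each $J^*y_{\cK}a$ is in the essential image of $N$.
\item If $j$ is coreflectively dense, the adjunction is idempotent. It therefore restricts to an equivalence between theories and nervous monads.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{prop:free}, Construction~\ref{cstr:mu} and Lemma~\ref{lem:recognition} applied to the identity of $\Th(M)$.

For (2), if $\cK$ is a theory and $Y$ is as in Lemma~\ref{lem:theory}(3), then $J^*y_{\cK}a\simeq NU_{\cK}Y$. Conversely, suppose that $J^*y_{\cK}a\simeq NX$. As $L\dashv N$ is idempotent, we may replace $X$ by $LNX$ and assume that the counit $LNX\to X$ is invertible. Then for every $X'\in\cE$ the map
\[
\Map(X,X')\longrightarrow\Map(NX,NX')\simeq\Map(LNX,X')
\]
is an equivalence. The pair $Y=(X,y_{\cK}a)$ is a model. For any model $Y'$, the map $\Map(Y,Y')\to\Map(N_{\cK}Y,N_{\cK}Y')$ is a pullback of the displayed map for $X'=U_{\cK}Y'$, so it is an equivalence. By Lemma~\ref{lem:theory}, $\cK$ is a theory.

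For (3), every $\Th(M)$ is a theory by (2) and \eqref{eq:rep}.
\end{proof}

When $\cV=\Sp$ and $j$ is a dense full inclusion, $\mu^{(-)}$ is the functor considered in \cite{HM}. By uniqueness of adjoints we recover their adjunction.

\begin{example}
The extra freedom in $j$ is already useful for $\cV=\Sp$. The dense functors $\mathcal{O}^{in}\to\Prsh(\mathcal{O}^{el})$ attached to algebraic patterns in \cite[Section 9]{HM} need not be fully faithful. One of them is the functor from finite sets and injections to $\Sp$. In another direction, the finite sums of copies of the sphere spectrum are dense in connective spectra. They are therefore coreflectively dense, but not dense, in all spectra.
\end{example}

\section{General consequences for enriched monads}\label{sec:consequences}

We now record enriched forms of the main applications in \cite[Section 6]{HM}. In this section $\cE$ is a presentable $\cV$-category.

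\begin{proposition}\label{prop:colimits}
Let $j:\cA\to\cE$ be coreflectively dense. Every small diagram $(M_i)$ of nervous monads has a colimit in $\Mnd_{\cE}$. This colimit is nervous, and $\cE^{\colim M_i}$ is the limit of the $\cE^{M_i}$ in $(\VCAT)_{/\cE}$.
\end{proposition}

\begin{proof}
Put $\cK_i=\Th(M_i)$, and let $\cD$ be the limit of the $\Prsh(\cK_i)$ in $(\VCAT)_{/\Prsh(\cA)}$. All functors in this diagram preserve limits, colimits, tensors and cotensors. So $\cD$ is presentable \cite[Proposition 5.5.3.13]{HTT}, and $\cD\to\Prsh(\cA)$ is conservative and preserves all four. By Proposition~\ref{prop:basics}(3), Lemma~\ref{lem:monadic} and Proposition~\ref{prop:preth}, we get $\cD\simeq\Prsh(\cK)$ for a pretheory $\cK$, and $\cK$ is the colimit of the $\cK_i$.

As $\mu^{(-)}$ is a left adjoint, $\mu^{\cK}$ is the colimit of the $\mu^{\cK_i}\simeq M_i$. It is nervous by idempotence. The last claim holds because pullback along $N$ preserves limits.
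\end{proof}

\begin{proposition}\label{prop:nervous}
Let $\cA\subset\cE$ be a small full subcategory and $\cI$ a class of small $\infty$-categories. Suppose that $N$ preserves $\cI$-indexed colimits and that $\cA$ generates $\cE$ under such colimits. Then $\cA$ is dense, and a monad on $\cE$ is nervous if and only if it preserves $\cI$-indexed colimits.
\end{proposition}

\begin{proof}
The counit $LN\to\id$ is invertible on $\cA$ and both sides preserve $\cI$-indexed colimits, so $\cA$ is dense. As $N$ and $J^*$ preserve these colimits, so does $U_{\cK}$ \cite[Lemma 5.4.5.5]{HTT}, and hence so does every monad $\mu^{\cK}$.

Conversely, suppose that $M$ preserves them. By idempotence, $\Th$ inverts the counit $\mu^{\Th(M)}\to M$. By \eqref{eq:rep} and the conservativity of $N$, this counit is invertible on $\cA$. It is therefore invertible on all of $\cE$.
\end{proof}

\begin{corollary}
Any small family of accessible monads on $\cE$ is nervous for a single small dense full subcategory. Every small diagram of accessible monads has a colimit in $\Mnd_{\cE}$, which is accessible and is sent by $M\mapsto\cE^M$ to a limit in $(\VCAT)_{/\cE}$.
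\end{corollary}

\begin{proof}
Choose $\kappa$ such that $\cV$ and $\cE$ are $\kappa$-compactly generated. Choose a regular $\lambda\geq\kappa$ such that the given monads preserve $\lambda$-filtered colimits, and such that $v\otimes X$ is $\lambda$-compact whenever $v$ and $X$ are $\kappa$-compact. The $\lambda$-compact objects are generated from the $\kappa$-compact ones by $\lambda$-small colimits and retracts, so $v\otimes X$ is also $\lambda$-compact when $v$ and $X$ are $\lambda$-compact.

Let $\cA$ consist of the $\lambda$-compact objects of $\cE$. Since $\Map(v,\cE(a,-))\simeq\Map(v\otimes a,-)$, the nerve preserves $\lambda$-filtered colimits. Now apply Propositions~\ref{prop:nervous} and~\ref{prop:colimits}.
\end{proof}

\section{Idempotence and density}

The goal of this section is to prove converses to Theorem~\ref{th:main}(3). Throughout, $\cE$ is presentable, so the monad-theory adjunction exists for every $j$.

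\begin{construction}
Let $\cA^+$ be the coproduct of $\cA$ with the unit $\cV$-category, whose object we denote $*$. Then $\Prsh(\cA^+)\simeq\Prsh(\cA)\times\cV$, and the representables are the $(ya,\varnothing)$ and $(\varnothing,\one)$. Define
\[
j^+:\cA^+\to\cE\times\cV,\qquad j^+(a)=(ja,\varnothing),\qquad j^+(*)=(\varnothing,\one).
\]
We say that $j^+$ is obtained from $j$ by \emph{adding a sort}. Its associated adjunction is $L\times\id\dashv N\times\id$. Note that $j^+$ need not be fully faithful when $j$ is, since $N\varnothing$ need not be initial.
\end{construction}

The new sort allows us to encode an object by a monad.

\begin{construction}\label{cstr:SX}
Let $\cD$ be a presentable $\cV$-category and $X\in\cD$. Let $\cD[X]$ be the $\cV$-category of triples $(Y,v,f)$ with $Y\in\cD$, $v\in\cV$ and $f:v\otimes X\to Y$. Formally, it is the pullback in $\PrV$ of $\cD^{\Delta^1}\to\cD\times\cD$ along $(Y,v)\mapsto(v\otimes X,Y)$.

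The projection $\cD[X]\to\cD\times\cV$ is conservative and cocontinuous. Its underlying functor has a left adjoint, which sends $(Y,v)$ to $(Y\sqcup(v\otimes X),v)$ equipped with the coproduct inclusion. This left adjoint commutes with tensors, which means that the projection preserves cotensors. So the projection is monadic by Lemma~\ref{lem:monadic}. Its monad $S_X$ is cocontinuous and satisfies
\[
S_X(Y,v)=(Y\sqcup(v\otimes X),\,v).
\]
\end{construction}

\begin{lemma}\label{lem:SX}
Let $T$ be a cocontinuous monad on $\cD\times\cV$. Suppose that its unit is invertible at every $(Y,\varnothing)$, and that at $(\varnothing,\one)$ it is the map $(\varnothing,\one)\to(X,\one)$ which is the identity of $\one$ in the second component. Then $T\simeq S_X$ as monads.
\end{lemma}

\begin{proof}
Let $h$ be the cocontinuous endofunctor $(Y,v)\mapsto(v\otimes X,\varnothing)$. Composition in $\End^L(\cD\times\cV)$ preserves colimits in each variable, and $h\circ h$ is initial. By \cite[Proposition 4.1.1.18]{HA}, the free algebra on $h$ in $\End^L(\cD\times\cV)$ has underlying functor $\id\sqcup h$.

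Since $\cD\times\cV$ is a coproduct in $\PrV$, cocontinuous $\cV$-functors out of it, and transformations between them, are freely determined by their restriction to $\cD\times\{\varnothing\}$ and their value at $(\varnothing,\one)$. So the map $(X,\varnothing)\to(X,\one)$ defines a transformation $h\to T$, and the hypotheses say that $\id\sqcup h\to T$ is invertible. Thus $T$ is the free algebra on $h$. The same argument applies to $S_X$.
\end{proof}

\begin{theorem}\label{th:sort}
Let $j:\cA\to\cE$ be the inclusion of a small full subcategory of a presentable $\cV$-category. Then $j$ is coreflectively dense if and only if the monad-theory adjunction of $j^+$ is idempotent.
\end{theorem}

\begin{proof}
If $L\dashv N$ is idempotent then so is $L\times\id\dashv N\times\id$, and Theorem~\ref{th:main} applies to $j^+$.

Conversely, assume that the adjunction of $j^+$ is idempotent. Let $X\in\cE$ and $Q=NX$. We must show that the unit $\eta_Q:Q\to NLQ$ is invertible. Consider the monad $S_X$ on $\cE\times\cV$ and the $\cA^+$-pretheory $\cK=\Th(S_X)$, which is a theory by assumption. By \eqref{eq:rep},
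\[
T_{\cK}(ya,\varnothing)\simeq(Nja,\varnothing),\qquad T_{\cK}(\varnothing,\one)\simeq(Q,\one).
\]
As $j$ is fully faithful, the unit of $T_{\cK}$ is invertible at each $(ya,\varnothing)$. By cocontinuity it is invertible on all of $\Prsh(\cA)\times\{\varnothing\}$. At $(\varnothing,\one)$ its second component is the identity. So Lemma~\ref{lem:SX} gives $T_{\cK}\simeq S_Q$, and hence
\[
\Prsh(\cK)\simeq\Prsh(\cA)[Q]\quad\text{over }\Prsh(\cA)\times\cV .
\]
Under this equivalence $y_{\cK}*$, which is the free algebra on $(\varnothing,\one)$, becomes $(Q,\one,\id_Q)$.

It follows that a model of $\cK$ is a triple $(Y,v,f)$ with $Y\in\cE$, $v\in\cV$ and $f:v\otimes Q\to NY$, and that $N_{\cK}$ sends it to $(NY,v,f)$. Consider the model $(LQ,\one,\eta_Q)$. A morphism from it to $(Y,v,f)$ consists of maps $t:\one\to v$ and $g:LQ\to Y$ together with a homotopy $Ng\circ\eta_Q\simeq f\circ(t\otimes Q)$. For fixed $t$, the remaining data form a contractible space, by adjunction. So the space of these morphisms projects by an equivalence to $\Map(\one,v)$. The same is true of the space of morphisms $(Q,\one,\id_Q)\to(NY,v,f)$. Therefore
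\[
(\eta_Q,\id_{\one}):(Q,\one,\id_Q)\longrightarrow(NLQ,\one,\eta_Q)
\]
is the universal arrow from $y_{\cK}*$ to $N_{\cK}$. It is invertible by Lemma~\ref{lem:theory}, and so is $\eta_Q$.
\end{proof}

In an additive $\infty$-category a morphism can be encoded by a triangular automorphism, and this makes the extra sort unnecessary.

\begin{theorem}\label{th:additive}
Let $\cV=\Sp$, let $\cE$ be an additive presentable $\infty$-category, and let $j:\cA\to\cE$ be any functor with $\cA$ small. Then $j$ is coreflectively dense if and only if its monad-theory adjunction is idempotent.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{th:main}. Assume that the monad-theory adjunction is idempotent. If $\cA$ is empty then $\Prsh(\cA)$ is a point and there is nothing to prove, so fix $b\in\cA$. Let $X$ and $Y$ be in the essential image of $L$. We will show that
\begin{equation}\label{eq:ff}
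\Map(X,Y)\longrightarrow\Map(NX,NY)
\end{equation}
is an equivalence. This suffices. Indeed, \eqref{eq:ff} is precomposition with the counit $LNX\to X$, which is then invertible by the Yoneda lemma in the essential image of $L$.

Let $M$ be the monad of the forgetful functor $\cE_{X\oplus Y/}\to\cE$, and let $\cK=\Th(M)$. Put
\[
W=Mjb=X\oplus Y\oplus jb .
\]
This object is again in the essential image of $L$. Let $\Phi$ be the fibre of $N$ over $NW$, viewed as the full subcategory of $N\downarrow NW$ on the invertible arrows. By \eqref{eq:rep} and Definition~\ref{def:model}, $\Phi$ is equivalent to the fibre of $N_{\cK}$ over $y_{\cK}b$. The latter is the full subcategory of $y_{\cK}b\downarrow N_{\cK}$ on the invertible arrows. Since $\cK$ is a theory, Lemma~\ref{lem:theory} shows that $\Phi$ has an initial object.

This initial object maps to $(W,\id)$, so it has the form $(Z,Np)$ for a map $p:Z\to W$ with $Np$ invertible. As $W$ is in the essential image of $L$, the functor $\Map(W,-)$ inverts $p$, and so $p$ has a section. Thus $(W,\id)$ is a retract of $(Z,p)$ in $\cE_{/W}$, and hence of $(Z,Np)$ in $\Phi$. So $(W,\id)$ is itself initial in $\Phi$. For an automorphism $\theta$ of $NW$, the space of maps $(W,\id)\to(W,\theta^{-1})$ in $\Phi$ is the fibre over $\theta$ of
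\[
\Map(W,W)\longrightarrow\Map(NW,NW).
\]
These fibres are therefore contractible. Writing $\Gamma\subset\Map(W,W)$ for the preimage of $\mathrm{Aut}(NW)$, we conclude that $\Gamma\to\mathrm{Aut}(NW)$ is an equivalence.

Since $N$ preserves products, $NW\simeq NX\times NY\times Njb$, and $NY$ is a commutative group object. For $f:X\to Y$, or for $f:NX\to NY$, the formula
\[
\sigma_f(x,x',z)=(x,\,x'+f(x),\,z)
\]
defines an automorphism of $W$, respectively of $NW$, with inverse $\sigma_{-f}$. We obtain a homotopy commutative diagram of spaces
\[
\begin{tikzcd}
\Map(X,Y)\ar[r,"\sigma"]\ar[d] & \Gamma\ar[r]\ar[d,"\simeq"] & \Map(X,Y)\ar[d]\\
\Map(NX,NY)\ar[r,"\sigma"] & \mathrm{Aut}(NW)\ar[r] & \Map(NX,NY).
\end{tikzcd}
\]
The unlabelled horizontal maps compose with the inclusion $X\to W$ and the projection $W\to Y$, or with their images under $N$. Both horizontal composites are homotopic to the identity. So \eqref{eq:ff} is a retract of an equivalence, and is an equivalence.
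\end{proof}

\begin{example}
Take the full subcategory $\{\mathbb{Z}\}$ of abelian groups, with $\cV=\Sp$. The nerve is conservative. It is not full: the function $\mathbb{Z}^2\to\mathbb{Z}$ sending $(m,0)$ to $m$ and all other pairs to $0$ commutes with scalars but is not additive. So the monad-theory adjunction exists but is not idempotent. In particular, density cannot be weakened to strong generation in \cite[Theorem 5.9]{HM}.
\end{example}

The next example shows that $j^+$ cannot be replaced by $j$ in Theorem~\ref{th:sort}, and that additivity cannot be dropped from Theorem~\ref{th:additive}.

\begin{example}\label{ex:semigroup}
Let $\cV=\Sp$. Let $\cE$ be the category of semigroups which either have no idempotent or have a unit. Its morphisms are the homomorphisms that preserve the unit whenever the source has one. Equivalently, an object is a semigroup with a partial operation $u$, defined on $\{x\mid xx=x\}$, such that $u(x)z=z=zu(x)$. This is an essentially algebraic description, so $\cE$ is presentable.

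Let $\cA\subset\cE$ be the full subcategory on the free semigroups $F_n$ for $n\geq1$. These have no idempotents, so $\cE(F_n,S)=S^n$. Hence the maps $NS\to NS'$ are exactly the semigroup homomorphisms $S\to S'$. So $N$ is faithful and conservative. It is not full, as the homomorphism $\{1\}\to(\{0,1\},\cdot)$ with value $0$ shows. Thus $\cA$ is \emph{not} coreflectively dense.

Nevertheless its monad-theory adjunction is idempotent. Let $M$ be a monad, let $\cK=\Th(M)$, and let $Y_n$ be the image of the free algebra on $F_n$ under $\cE^M\to\Mod_j(\cK)$. By Lemma~\ref{lem:recognition}, $N_{\cK}Y_n\simeq y_{\cK}F_n$. We check condition (3) of Lemma~\ref{lem:theory}.

Let $Y'$ be a model with underlying semigroup $S$. By the Yoneda lemma, $\Map(N_{\cK}Y_n,N_{\cK}Y')\simeq S^n$. The map corresponding to $s\in S^n$ restricts on $\cA$ to a homomorphism $\varphi_s:MF_n\to S$ which sends the generators to $s$. As $N$ is faithful, $\Map(Y_n,Y')$ is the set of those $s$ for which $\varphi_s$ is a morphism of $\cE$. We must show that every $s$ has this property.

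Suppose that $MF_n$ has a unit $e$, and let $t\in S$. Let $\iota:F_n\to F_{n+1}$ be the inclusion. By naturality of the Yoneda lemma, $\varphi_s=\varphi_{(s,t)}\circ M\iota$. Since $M\iota$ is a morphism of $\cE$, it sends $e$ to a unit of $MF_{n+1}$. So $\varphi_s(e)$ is a unit for the image of $\varphi_{(s,t)}$, which contains $t$. As $t$ was arbitrary, $\varphi_s(e)$ is the unit of $S$.
\end{example}

\section{Relation to the weak Vop\v{e}nka principle}

We finally turn to presentability. In this section all ordinals are small, and a \emph{graph} is a small set with a binary relation. The \emph{weak Vop\v{e}nka principle}, for our universe, says that there is no family of graphs $(G_\alpha)$, indexed by all ordinals, such that
\begin{equation}\label{eq:graphs}
\mathrm{Hom}(G_\beta,G_\alpha)\ \text{is a singleton if }\alpha\leq\beta,\text{ and is empty if }\alpha>\beta .
\end{equation}
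See \cite[Chapter 6]{AR94}. We use the following theorem of Casacuberta and Guti\'errez \cite{CG}, which builds on work of Wilson \cite{Wilson}. Related results are due to Lo Monaco \cite{LoMonaco}.

\begin{theorem}\label{th:CG}
Assume the weak Vop\v{e}nka principle. For any class $\Sigma$ of morphisms in a presentable $\infty$-category, the full subcategory of $\Sigma$-local objects is reflective.
\end{theorem}

\begin{proposition}\label{prop:wvp}
Assume the weak Vop\v{e}nka principle. Let $\cE$ be a cocomplete $\cV$-category with a small dense full subcategory $\cB$. Then $\cE$ is cotensored, and every $\cV$-functor $j:\cA\to\cE$ with $\cA$ small has free models.
\end{proposition}

\begin{proof}
Let $i:\cE\to\Prsh(\cB)$ be the nerve of $\cB$, with left adjoint $\rho$. It identifies $\cE$ with the $\Sigma$-local objects, where $\Sigma$ is the class of morphisms inverted by $\rho$. Since $\rho$ preserves tensors, $\Sigma$ is stable under tensors. So the local objects are stable under cotensors.

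Let $L'\dashv N'$ be the adjunction associated with $ij:\cA\to\Prsh(\cB)$. Then $\rho L'$ is a cocontinuous extension of $\rho ij\simeq j$, so $N\simeq N'i$. Hence
\[
\Mod_j(\cK)\simeq\cE\times_{\Prsh(\cB)}\Mod_{ij}(\cK).
\]
We now work with underlying $\infty$-categories. By Proposition~\ref{prop:free}, $\Mod_{ij}(\cK)$ is presentable and its forgetful functor has a left adjoint $F'$. The pullback above is its full subcategory of $F'(\Sigma)$-local objects. By Theorem~\ref{th:CG} there is a reflection $r$ onto this subcategory. Then $rF'i$ is left adjoint to $U_{\cK}$.
\end{proof}

For the converse we need two reflective subcategories with non-reflective intersection. We claim no novelty for the existence of such pairs; see \cite{AR88,ART,TAR}. We give a direct construction having the precise properties that we use.

\begin{construction}\label{cstr:pair}
Suppose that a family $(G_\alpha)$ satisfying \eqref{eq:graphs} exists. Its members are pairwise non-isomorphic, so their cardinalities are unbounded along every final segment. Passing to a subfamily by transfinite recursion, we may assume that each $G_\beta$ is infinite and that
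\[
|G_\beta|>\sum_{\gamma<\beta}|G_\gamma| .
\]
Let $\cC$ be the category of sets with two binary relations $e$ and $d$, and of maps preserving both. Let $H_\beta\in\cC$ be $G_\beta$, with $e$ its graph relation and $d$ the relation $\neq$. Let $\bar H_\beta$ be defined in the same way, but with $d$ relating all pairs. Then:
\begin{enumerate}
\item[(a)] The only morphisms $H_\beta\to H_\gamma$ are identities. Indeed, such a morphism is an injective map of graphs, so $\gamma\leq\beta$ and $|G_\beta|\leq|G_\gamma|$.
\item[(b)] There is exactly one morphism $H_\beta\to\bar H_\gamma$, and exactly one morphism $\bar H_\beta\to\bar H_\gamma$, if $\gamma\leq\beta$. Otherwise there are none.
\item[(c)] There is no morphism $\bar H_\beta\to H_\gamma$, since $d$ is irreflexive on $H_\gamma$.
\item[(d)] A morphism from $H_\beta$ or $\bar H_\beta$ to a disjoint union lands in one summand, since any two distinct elements are related by $d$.
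\end{enumerate}
Consider the following conditions on an object $X\in\cC$.
\begin{enumerate}
\item[(U)] For every $\beta$ there is at most one morphism $H_\beta\to X$.
\item[(D)] For every $\beta$, each non-injective morphism $H_\beta\to X$ is also a morphism $\bar H_\beta\to X$.
\item[(I$_\beta$)] If $H_\gamma$ maps to $X$ for all $\gamma<\beta$, then $H_\beta$ maps to $X$.
\end{enumerate}
The parity of an ordinal $\lambda+n$, with $\lambda$ zero or a limit and $n$ finite, is that of $n$. For $k\in\{0,1\}$, let $\cE_k\subset\cC$ be the full subcategory of objects satisfying (U), (D), and (I$_\beta$) for all $\beta>0$ of parity $k$. Finally, put
\[
Z_\alpha=\bar H_\alpha\sqcup\coprod_{\gamma<\alpha}H_\gamma .
\]
\end{construction}

\begin{lemma}\label{lem:reflective}
The subcategories $\cE_0$ and $\cE_1$ are reflective in $\cC$.
\end{lemma}

\begin{proof}
All the conditions are stable under products. For (D), this is because every component of a non-injective map to a product is non-injective. Conditions (U) and (D) also pass to subsets with the induced relations. If $X\subset Y$ is the equalizer of two morphisms $Y\to Y'$ of $\cE_k$, then every morphism $H_\beta\to Y$ lands in $X$, by (U) for $Y'$. So $X$ inherits the conditions (I$_\beta$) from $Y$. Hence $\cE_k$ is closed under limits.

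By Freyd's adjoint functor theorem, it remains to find a solution set for each $X\in\cC$. Choose $\beta$ of parity different from $k$ with $|X|<|G_\beta|$. Let $f:X\to Y$ be a morphism with $Y\in\cE_k$. Let $Y'\subset Y$ be the union of $f(X)$ and of the images of all morphisms $H_\gamma\to Y$ with $\gamma<\beta$, equipped with the induced relations. By (U),
\[
|Y'|\leq|X|+\sum_{\gamma<\beta}|G_\gamma|<|G_\beta| .
\]
We claim that $Y'\in\cE_k$. It satisfies (U) and (D). Let $\delta>0$ have parity $k$, so that $\delta\neq\beta$, and suppose that $H_\gamma$ maps to $Y'$ for all $\gamma<\delta$. If $\delta<\beta$, then $H_\delta$ maps to $Y$ by (I$_\delta$), and its image lies in $Y'$ by construction. If $\delta>\beta$, then $H_\beta$ maps to $Y'$, and this map is not injective. By (D) and (b) we obtain $H_\delta\to\bar H_\beta\to Y'$. This proves the claim.

Thus every morphism from $X$ to an object of $\cE_k$ factors through one of cardinality less than $|G_\beta|$. Up to isomorphism there is only a small set of these.
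\end{proof}

\begin{lemma}\label{lem:intersection}
Each $Z_\alpha$ lies in $\cE_0\cap\cE_1$ and receives a morphism from $H_0$. No object of $\cE_0\cap\cE_1$ both receives a morphism from $H_0$ and maps to every $Z_\alpha$.
\end{lemma}

\begin{proof}
By (a), (b) and (d), there is exactly one morphism $H_\beta\to Z_\alpha$ for every $\beta$. For $\beta<\alpha$ it is the inclusion of a summand. For $\beta\geq\alpha$ it lands in $\bar H_\alpha$ and is also a morphism from $\bar H_\beta$. This gives (U), (D) and every (I$_\beta$).

Suppose that $X\in\cE_0\cap\cE_1$ receives a morphism from $H_0$. By transfinite induction, every $H_\beta$ maps to $X$. Choose $\beta$ with $|G_\beta|>|X|$. By (D), $\bar H_\beta$ maps to $X$. But $\bar H_\beta$ does not map to $Z_{\beta+1}$, by (b), (c) and (d). So $X$ does not map to $Z_{\beta+1}$.
\end{proof}

\begin{theorem}\label{th:wvp}
The following are equivalent:
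\begin{enumerate}
\item The weak Vop\v{e}nka principle holds.
\item For every $\cV$ and every cocomplete $\cV$-category $\cE$ with a small dense full subcategory, every $j:\cA\to\cE$ with $\cA$ small has free models. Consequently Theorem~\ref{th:main} holds for all such $j$.
\item For $\cV=\Sp$, for every complete and cocomplete ordinary category $\cE$, and for every small dense full subcategory $\cA\subset\cE$, the functor $\Th:\Mnd_{\cE}\to\PTh_{\cA}$ has a left adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:wvp} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate. Suppose that (1) fails. With the notation of Construction~\ref{cstr:pair}, let $\cE=\cE_0\times\cE_1$. It is complete and cocomplete by Lemma~\ref{lem:reflective}.

Let $\cK\subset\cC$ be the full subcategory on three objects: a point with empty relations, two points joined by a single $e$-edge, and two points joined by a single $d$-edge. It is dense in $\cC$. No $H_\beta$ maps to any of these objects or to $\varnothing$, since they are finite and $d$ is irreflexive on them. So all four lie in $\cE_0\cap\cE_1$.

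Let $\cA\subset\cE$ be the full subcategory on the objects $(a,\varnothing)$ and $(\varnothing,a)$ with $a\in\cK$. As the objects of $\cK$ are nonempty, $\cA\simeq\cK\sqcup\cK$. Its nerve $\cE\to\Prsh(\cK)\times\Prsh(\cK)$ is the product of the two fully faithful functors $\cE_k\subset\cC\to\Prsh(\cK)$. So $\cA$ is dense. Make $\cK$ a pretheory by the fold map $\cK\sqcup\cK\to\cK$. Then $J^*$ is the diagonal, so
\[
\Mod_j(\cK)\simeq\cE_0\cap\cE_1,\qquad U_{\cK}(X)=(X,X).
\]

Suppose that $\Th$ has a left adjoint, and let $M$ be its value at $\cK$. By \eqref{eq:univ}, the unit $\cK\to\Th(M)$ gives a functor $\cE^M\to\Mod_j(\cK)$ over $\cE$. So the underlying object of any $M$-algebra has the form $(X,X)$ with $X\in\cE_0\cap\cE_1$.

We claim that, conversely, the underlying object $Z\in\cE$ of any model carries an $M$-algebra structure. We use endomorphism monads, as in Kelly \cite{Kelly}. The functor $\Sp^{op}\to\cE$ given by $S\mapsto Z^S$ is right adjoint to $\Map(-,Z)$. Let $M'$ be the resulting monad. The comparison functor $\Sp^{op}\to\cE^{M'}$ sends the point to an algebra with underlying object $Z$. It sends $\Map(a,Z)$ to the free algebra on $a$, and is fully faithful on objects of this form. So by Lemma~\ref{lem:recognition}, $\Th(M')$ is the essential image of $\Map(-,Z):\cA\to\Sp^{op}$. The model structure on $Z$ is an extension of this functor to $\cK$, and hence gives a morphism of pretheories $\cK\to\Th(M')$. By adjunction we get a morphism $M\to M'$, and restricting along it proves the claim.

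In particular each $(Z_\alpha,Z_\alpha)$ underlies an $M$-algebra, and it receives a morphism from $(H_0,\varnothing)$. This last pair is an object of $\cE$: by (a), $H_0$ satisfies (U) and (D), and it satisfies (I$_\beta$) for $\beta\geq2$ because $H_1$ does not map to it. Let $(X,X)$ underlie the free $M$-algebra on $(H_0,\varnothing)$. Then $X\in\cE_0\cap\cE_1$ receives a morphism from $H_0$ and maps to every $Z_\alpha$. This contradicts Lemma~\ref{lem:intersection}, so (3) fails.
\end{proof}

\begin{remark}
In this counterexample $\cK$ and all the $\Th(M)$ are ordinary categories, so it applies equally to the pretheories of \cite{BG}. Moreover, the presheaf represented by $a\in\cK$ restricts to the nerve of $(a,a)$. So $\cK$ is, up to equivalence, a theory in the sense of \cite{LP}. It follows that the weak Vop\v{e}nka principle is equivalent to the amenability, and also to the strong amenability, of all small dense full subcategories of cocomplete ordinary categories.
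\end{remark}

\begin{remark}
Condition (2) is not a presentability statement in disguise. The assertion that every cocomplete category with a small dense subcategory is locally presentable is equivalent to the full Vop\v{e}nka principle \cite[Chapter 6]{AR94}. Wilson \cite{Wilson} has shown, relative to large cardinals, that the weak principle does not imply the full one.
\end{remark}

\end{document}
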